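\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of Ikehata's extraction formulae for the equation
$\nabla\cdot(\sigma-i\omega\epsilon)\nabla u=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata showed how to read the support function of an inclusion, and in the
plane a generalized support function, from the Dirichlet-to-Neumann map of
$\nabla\cdot(\sigma-i\omega\epsilon)\nabla u=0$. We give a short proof of
his four theorems under the original hypotheses, including the critical case
in which the probing half-space or cone just touches the inclusion. The
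equation is handled by a scalar quadratic inequality. Each lower bound then
comes from a set of volume $r^2$ on which the gradient of the probe is at
least $1/r$, up to constants.
\end{abstract}

\section{Introduction}

An alternating current of frequency $\omega>0$, passing through a body
$\Omega$ with conductivity $\sigma$ and permittivity $\epsilon$, produces a
voltage $u$ governed by
\[
\nabla\cdot(\sigma-i\omega\epsilon)\nabla u=0\quad\text{in }\Omega.
\tag{1.1}
\]
Suppose that the body is homogeneous apart from an inclusion $D$. Ikehata
\cite{I} located $D$ by applying the boundary values of harmonic functions
$v$ that are large in a half-space or a cone and small elsewhere. His results
are Theorems 1.1--1.4 below. Their proof has two parts.

(1) Compare the measurement with $\int_D|\nabla v|^2dx$.

(2) Estimate this integral, in particular when the half-space or cone only
touches $D$.

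We keep this division, simplify both parts, and prove all four theorems.
Besides elementary facts, we use only the Lax--Milgram theorem and, for
cones, the classical expansion of Mittag-Leffler's function.

\subsection{Setting of the problem}

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded Lipschitz domain and $D$ a
nonempty open set with $\overline D\subset\Omega$. Throughout, $\partial D$
is Lipschitz if $n=2$ and $C^2$ if $n=3$. The coefficients are real symmetric
matrices with entries in $L^\infty(\Omega)$, with $\sigma\ge0$ and $\epsilon$
uniformly positive definite. Outside $D$ they equal known scalars
$\sigma_0\ge0$ and $\epsilon_0>0$. Inequalities between matrices refer to
quadratic forms, the dot product is bilinear, and $|U|$ is the Lebesgue
measure of a set $U$.

If $u\in H^1(\Omega)$ solves (1.1) and has trace $f$, the
Dirichlet-to-Neumann map is given by
\[
\langle\Lambda_{\sigma,\epsilon}f,\varphi|_{\partial\Omega}\rangle
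=\int_\Omega(\sigma-i\omega\epsilon)\nabla u\cdot\nabla\varphi\,dx
\qquad\text{for all }\varphi\in H^1(\Omega).
\tag{1.2}
\]
The problem is to locate $D$ from this map.

\subsection{A normalization of the background}

As in \cite{I}, divide the coefficient $\sigma-i\omega\epsilon$, and hence
$\Lambda_{\sigma,\epsilon}$, by $\sigma_0-i\omega\epsilon_0$. The new
coefficient equals $1$ outside $D$. Its real part
$(\sigma_0\sigma+\omega^2\epsilon_0\epsilon)/(\sigma_0^2+\omega^2\epsilon_0^2)$
is uniformly positive definite, so the Dirichlet problem is uniquely solvable
by the Lax--Milgram theorem. The theorems of \cite{I} concern these
normalized coefficients; see also \cite{IR}. From now on we therefore assume
only that $\omega\ge0$, that $\sigma$ is uniformly positive definite, and
that
\[
\sigma=1+a,\qquad\epsilon=b,
\]
where $a$ and $b$ are bounded, measurable, real symmetric, and zero outside
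$D$. For harmonic $v\in H^1(\Omega)$ with trace $f$, the measurement is
\[
\I(v)=\re\langle(\Lambda_{\sigma,\epsilon}-\Lambda_{1,0})f,\overline f\rangle .
\]

\subsection{The enclosure method}

Fix orthogonal unit vectors $\vartheta,\vartheta^\perp$. For $r,\tau>0$ and
$t\in\R$ put
\begin{gather*}
h_D(\vartheta)=\sup_{x\in D}x\cdot\vartheta,\qquad
D_\vartheta(r)=\{x\in D: x\cdot\vartheta>h_D(\vartheta)-r\},\\
I_{\vartheta,\vartheta^\perp}(\tau,t)
=e^{-2\tau t}\,\I\big(e^{\tau x\cdot(\vartheta+i\vartheta^\perp)}\big).
\end{gather*}

\begin{theorem}[Ikehata]
Suppose that $a\ge C$ a.e.\ in $D_\vartheta(\delta)$ for some $C,\delta>0$.
Then, with $I=I_{\vartheta,\vartheta^\perp}$ and $h=h_D(\vartheta)$,
\[
\lim_{\tau\to\infty}|I(\tau,t)|=
\begin{cases}0,&t>h,\\ \infty,&t<h,\end{cases}
\qquad\quad
\liminf_{\tau\to\infty}|I(\tau,h)|>0,
\tag{1.3}
\]
and
\[
\lim_{\tau\to\infty}\frac{\log|I(\tau,t)|}{2\tau}=h-t
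\qquad\text{for every }t\in\R .
\tag{1.4}
\]
\end{theorem}

For a jump of the opposite sign the frequency is restricted. One requires
constants $m,M>0$ such that
\[
\sigma\ge m\ \text{ and }\ \|b\|\le M\ \text{ a.e.\ in }D,
\qquad\omega^2M^2<mC,
\tag{1.5}
\]
where $\|\cdot\|$ is the operator norm.

\begin{theorem}[Ikehata]
The conclusions of Theorem 1.1 also hold if $a\le-C$ a.e.\ in
$D_\vartheta(\delta)$ for some $C,\delta>0$ and (1.5) is satisfied.
\end{theorem}

\subsection{The generalization to cones}

Here $n=2$ and $0<\alpha<1$. Write
$E_{\alpha,\beta}(z)=\sum_{k\ge0}z^k/\Gamma(\alpha k+\beta)$, so that
$E_\alpha=E_{\alpha,1}$ is Mittag-Leffler's function. The following expansion
is classical \cite[Theorems 1.3 and 1.4]{P}. If $\beta>0$ and
$\pi\alpha/2<\mu<\pi\alpha$, then
\[
E_{\alpha,\beta}(z)=\alpha^{-1}z^{(1-\beta)/\alpha}e^{z^{1/\alpha}}
-\frac{z^{-1}}{\Gamma(\beta-\alpha)}+O(|z|^{-2})
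\]
uniformly as $|z|\to\infty$ in $|\arg z|\le\mu$, with principal powers. In
$\mu\le|\arg z|\le\pi$ the same formula holds without its first term.
Termwise differentiation of the power series gives
$E_\alpha'=\alpha^{-1}E_{\alpha,\alpha}$. Since $1/\Gamma(0)=0$, we get
\[
E_\alpha'(z)=
\begin{cases}
\alpha^{-2}z^{1/\alpha-1}e^{z^{1/\alpha}}+O(|z|^{-2}),&|\arg z|\le\mu,\\
O(|z|^{-2}),&\mu\le|\arg z|\le\pi .
\end{cases}
\tag{1.6}
\]

Let $\mathcal C_y=\{x:(x-y)\cdot\vartheta\ge|x-y|\cos(\pi\alpha/2)\}$. Fix
$y\notin\overline\Omega$ with $\mathcal C_y\cap\Omega=\emptyset$. The
generalized support function and the corresponding indicator are
\begin{gather*}
h^\alpha_D(y,\vartheta)=\inf\{t<0:\
\mathcal C_{y+s\vartheta}\cap\overline D=\emptyset\text{ whenever }t<s<0\},\\
I^\alpha_{(y,\vartheta)}(\tau,t)=\I\big(E_\alpha(\tau z)\big),\qquad
z=z(x)=(x-y)\cdot\vartheta-t+i(x-y)\cdot\vartheta^\perp .
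\end{gather*}

\begin{theorem}[Ikehata]
If $a\ge C$ a.e.\ in $D$ for some $C>0$, then (1.3) holds with
$I=I^\alpha_{(y,\vartheta)}$ and $h=h^\alpha_D(y,\vartheta)$.
\end{theorem}

\begin{theorem}[Ikehata]
The conclusion of Theorem 1.3 also holds if $a\le-C$ a.e.\ in $D$ for some
$C>0$ and (1.5) is satisfied.
\end{theorem}

\subsection{Related results and earlier proofs}

The probes and the two-part scheme are due to Ikehata \cite{IE,I,IM}. For
$\omega=0$ the inequalities behind part (1) go back to Kang, Seo and Sheen
\cite{KSS} and to Ikehata \cite{IS}. For $\omega>0$ they are obtained in
\cite{I} from a long comparison of two arbitrary complex media.

The shortest derivation known to me is that of Garde, Johansson and
Zacharopoulos \cite[Theorem 5.1]{GJZ}. It is written for Neumann data,
extends the scalar case of \cite[Lemma 2.1]{HLU}, and is applied to complex
inclusions in \cite{GJZ2}. They test each equation with both solutions and
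expand two squares. Section 2 uses the same testing, followed by Young's
inequality as in \cite{BKS}, and I do not claim these ideas. For real scalar
coefficients and $t\ne h_D(\vartheta)$, estimates by volume that need no
boundary regularity appear in \cite{BHKS}.

The shortest route to the four theorems that I can assemble from the
literature thus adapts \cite{GJZ} to Dirichlet data and continues with
\cite[Section 3]{I} and \cite{IM}. The proof below differs from that route
in three ways.

\begin{itemize}
\item It uses no square roots or inverses of matrices, and no identities for
products of noncommuting matrices. Only the lowest eigenvalue of $\sigma$ is
inverted, and the frequency bound in (1.5) appears as a discriminant
condition. This saves much over \cite{I} and a little over \cite{GJZ}.

\item In \cite{I} the critical case rests on a lower bound for every
hyperplane section of $D$ near the supporting plane, which is then inserted
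in a Laplace integral. We need neither step. The volume of one circular
sector or spherical cap suffices.

\item For cones, \cite{I} omits part (2) and refers to the separate paper
\cite{IM}, which I know through the account in \cite[Section 3.3.1]{ISu} and
which also uses the expansion of Mittag-Leffler's function. We prove this
part in full by the same volume argument as for half-spaces. One estimate,
(3.4), covers both a cone that enters $D$ and a cone whose side touches $D$.
\end{itemize}

\section{A pair of integral inequalities}

\begin{proposition}
Let $G\subset D$ be measurable and let $C>0$. Suppose that either
\begin{itemize}
\item[$(+)$] $a\ge C$ a.e.\ in $G$, or
\item[$(-)$] $a\le-C$ a.e.\ in $G$ and (1.5) holds.
\end{itemize}
Then there are $c,K>0$ such that every harmonic $v\in H^1(\Omega)$ satisfies
\[
c\int_G|\nabla v|^2dx-K\int_{D\setminus G}|\nabla v|^2dx
\ \le\ |\I(v)|\ \le\ K\int_D|\nabla v|^2dx .
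\tag{2.1}
\]
\end{proposition}

\begin{proof}
For a real symmetric matrix $A$ and $\xi\in\mathbb C^n$, write $A[\xi]$ for
the real number $A\xi\cdot\overline\xi$. Let $\lambda(x)$ be the lowest
eigenvalue of $\sigma(x)$. The scalar inequality
$\lambda s^2-2sk\ge-k^2/\lambda$ gives
\[
\sigma[\xi]-2|\xi||\eta|\ge-|\eta|^2/\lambda
\qquad(\xi,\eta\in\mathbb C^n).
\tag{2.2}
\]
Let $u$ solve (1.1) with the same trace $f$ as $v$. Put $p=\nabla v$,
$q=\nabla u$ and $\gamma=\sigma-i\omega b$. In (1.2) we may take
$\varphi=\overline u$ or $\varphi=\overline v$, so
\begin{align*}
\re\langle\Lambda_{\sigma,\epsilon}f,\overline f\rangle
&=\int_\Omega\sigma[q]=\re\int_\Omega\gamma q\cdot\overline p,\\
\langle\Lambda_{1,0}f,\overline f\rangle
&=\int_\Omega p\cdot\overline q=\int_\Omega|p|^2 .
\end{align*}
These identities and (2.2) yield
\begin{align*}
\I(v)&=\int_\Omega\big\{\sigma[q]-2\re(p\cdot\overline q)+|p|^2\big\}
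\ \ge\ \int_\Omega g_+,\\
-\I(v)&=\int_\Omega\big\{\sigma[q]-2\re(\gamma q\cdot\overline p)+|p|^2\big\}\\
&=\int_\Omega\big\{\sigma[q-p]
-2\omega\im\big((q-p)\cdot\overline{bp}\big)-a[p]\big\}
\ \ge\ \int_\Omega g_-,
\end{align*}
where the last equality uses that $b[p]$ is real, and
\[
g_+=(1-1/\lambda)|p|^2,\qquad g_-=-a[p]-\omega^2|bp|^2/\lambda .
\tag{2.3}
\]
Both functions vanish outside $D$. Since $a$, $b$ and $1/\lambda$ are
bounded, $|g_\pm|\le K|p|^2$ for some constant $K$. This proves the upper
bound in (2.1). The lower bound follows because in case $(\pm)$ we have
$g_\pm\ge c|p|^2$ on $G$, with $c=C/(1+C)$ and $c=C-\omega^2M^2/m$,
respectively.
\end{proof}

\section{Proof of the theorems}

If $n=2$, every $x_0\in\overline D$ is the vertex of an open circular sector
contained in $D$, because $\partial D$ is Lipschitz. So there is $\kappa>0$
with
\[
|D\cap B(x_0,r)|\ge\kappa r^2\qquad\text{for all small }r>0.
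\tag{3.1}
\]
In both dimensions there is $\kappa>0$ with
\[
|D_\vartheta(r)|\ge\kappa r^2\qquad\text{for all small }r>0.
\tag{3.2}
\]
To see this, take $x_0\in\partial D$ with $x_0\cdot\vartheta=h_D(\vartheta)$.
If $n=2$, then $D_\vartheta(r)\supset D\cap B(x_0,r)$. If $n=3$, then
$\partial D$ is $C^2$, so $D$ contains an open ball, of radius $R$ say, with
$x_0$ on its boundary. Hence $D_\vartheta(r)$ contains a cap of height $r$ of
this ball, whose volume is $\pi r^2(R-r/3)$.

\begin{proof}[Proof of Theorems 1.1 and 1.2]
Apply (2.1) with $G=D_\vartheta(\delta)$ and
$v=e^{\tau(x\cdot(\vartheta+i\vartheta^\perp)-h)}$, for which
$\I(v)=I(\tau,h)$. The function
$|\nabla v|^2=2\tau^2e^{2\tau(x\cdot\vartheta-h)}$ is at most $2\tau^2$ on
$D$, at most $2\tau^2e^{-2\tau\delta}$ on $D\setminus G$, and at least
$2e^{-2}\tau^2$ on $D_\vartheta(1/\tau)$. For large $\tau$ the last set lies
in $G$ and, by (3.2), has volume at least $\kappa\tau^{-2}$. Therefore
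\[
2e^{-2}c\kappa-2K|D|\tau^2e^{-2\tau\delta}
\ \le\ |I(\tau,h)|\ \le\ 2K|D|\tau^2 .
\tag{3.3}
\]
The left side tends to a positive number. Since
$I(\tau,t)=e^{2\tau(h-t)}I(\tau,h)$, both (1.3) and (1.4) follow.
\end{proof}

\begin{proof}[Proof of Theorems 1.3 and 1.4]
Fix $t$ and identify $\R^2$ with $\mathbb C$ by the isometry $x\mapsto z(x)$.
By (2.1) with $G=D$,
\[
cJ(\tau)\le|I(\tau,t)|\le KJ(\tau),\qquad
J(\tau)=2\tau^2\int_D|E_\alpha'(\tau z)|^2dx .
\]
The cone $\mathcal C_{y+t\vartheta}$ is now the closed sector
$S=\{|\arg z|\le\pi\alpha/2\}\cup\{0\}$. For every $s$ we have
$\mathcal C_{y+s\vartheta}=\{\phi\ge s\}$, where
$\phi(x)=(x-y)\cdot\vartheta-\cot(\pi\alpha/2)\,|(x-y)\cdot\vartheta^\perp|$.
As $\phi<0$ on $\overline D$, it follows that $h=\max_{\overline D}\phi$.

Suppose $t>h$. The compact set $\overline D$ misses $S$, so it lies in
$\{|z|\ge\rho,\ |\arg z|\ge\mu\}$ for some $\rho>0$ and
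$\mu\in(\pi\alpha/2,\pi\alpha)$. By (1.6), $J(\tau)=O(\tau^{-2})$.

Suppose $t\le h$, and let $z_0$ maximize $\phi$ on $\overline D$. Then
$z_0\in S$, and $z_0$ is interior to $S$ if $t<h$. We keep only the part of
$J$ over $D\cap B(z_0,r)$, with $\tau$ large.

If $z_0=0$, then $t=h$. Since $E_\alpha'(0)\ne0$, there is $\eta>0$ such that
$|E'_\alpha|\ge\eta$ on $B(0,\eta)$. Taking $r=\eta/\tau$ in (3.1) gives
$J(\tau)\ge2\kappa\eta^4$.

If $z_0\ne0$, take $r=\tau^{-1/\alpha}$ and put $d=\re z_0^{1/\alpha}$. Then
$d\ge0$, and $d>0$ if $t<h$. Fix $\mu\in(\pi\alpha/2,\pi\alpha)$. Near $z_0$
we have $|\arg z|<\mu$ and $|z|\ge|z_0|/2$, and $z^{1/\alpha}$ has a
Lipschitz constant $L$. Thus, on $B(z_0,r)$,
\[
\re(\tau z)^{1/\alpha}=r^{-1}\re z^{1/\alpha}\ge d/r-L .
\]
By (1.6), with positive constants $c_1,c_2$ independent of $\tau$,
\[
\tau|E_\alpha'(\tau z)|\ge c_1r^{-1}e^{d/r}-O(\tau^{-1})\ge c_2r^{-1}e^{d/r}
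\qquad\text{on }B(z_0,r).
\]
Now (3.1) gives
\[
J(\tau)\ge2\kappa c_2^2\,e^{2d\tau^{1/\alpha}} .
\tag{3.4}
\]
The right side is bounded away from zero, and it tends to infinity if $t<h$.
This proves (1.3).
\end{proof}

\begin{remark}
It is asked in \cite{I} whether the frequency bound in (1.5) can be weakened.
For $n=2$, (2.3) gives some improvement at no cost. For both probes $p$ is a
multiple of $\vartheta+i\vartheta^\perp$, so
$a[p]=\frac12(\operatorname{tr}a)|p|^2$. Where $a\le-C$ and $\sigma\ge m$, we
have $\operatorname{tr}a\le\lambda-1-C$ and $m\le\lambda\le1-C$. Hence
\[
g_-\ge\lambda^{-1}\big\{\tfrac12\lambda(1+C-\lambda)-\omega^2M^2\big\}|p|^2 .
\]
The expression in braces is concave in $\lambda$, so its minimum is attained
at an endpoint. In the plane, Theorems 1.2 and 1.4 therefore remain true with
$\omega^2M^2<mC$ replaced by
\[
\omega^2M^2<\min\big\{\tfrac12m(1+C-m),\ C(1-C)\big\}.
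\]
The right side exceeds $mC$ whenever $m<1-C$.
\end{remark}

\end{document}
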